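\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lo}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\D}{\Diamond}
\newcommand{\Root}{\mathsf{Root}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\tile}{\mathsf{tile}}
\newcommand{\nm}{\mathsf{name}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\final}{\mathsf{final}}

\title{The Completeness Problem Beyond the Modal Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
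\maketitle

\begin{abstract}
A modal formula is complete if it decides every formula over its variables. For the standard logics between \lo{K} and \lo{S5}, recognizing the complete formulas is known to be either trivial or exactly as hard as provability. We extend this to every weakly transitive logic that has small filtrations or small models. For \lo{K}, \lo{K4}, \lo{D4}, \lo{S4}, \lo{GL}, and \lo{Grz}, we reduce completeness to the provability of one formula of linear size. We then show that the statement fails for modal logics in general, by the largest possible margin. There is a finitely axiomatizable extension of \lo{K4} for which provability is \cl{coNP}-complete and completeness is undecidable. If we also require the finite model property, then completeness is decidable, but it can be as hard as any given decidable problem.
\end{abstract}

\section{Introduction}

A formula $\varphi$ \emph{decides} $\psi$ in a modal logic $l$ if $l$ proves $\varphi\to\psi$ or $\varphi\to\neg\psi$. It is \emph{complete} for $l$ if it decides all formulas over its own propositional variables. The \emph{completeness problem} for $l$ is to recognize these formulas. We ask when this problem has the same complexity as provability, and how much harder it can be otherwise.

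The problem is due to Achilleos \cite{Ach}, who was motivated by the question of whether an epistemic specification describes a single situation. He proved that it is \cl{PSPACE}-complete for \lo{K}, \lo{K4}, \lo{D4}, and \lo{S4}, \cl{coNP}-complete for the standard logics with axiom $5$, and trivial for \lo{D} and \lo{T}. Aceto, Achilleos, Francalanza, and Ing\'olfsd\'ottir \cite{AAFI} found the same agreement between completeness and validity for richer languages, including the $\mu$-calculus. Characteristic formulas for the coarser, simulation-based semantics are studied in \cite{AACI}. The upper bounds of \cite{Ach} adapt a satisfiability procedure for each logic, and that paper ends by asking about other logics. The natural general statement is that completeness, when it is nontrivial, always has the complexity of provability, at least for finitely axiomatizable transitive logics with the finite model property.

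We first prove this statement for a large class of logics, by an argument that uses no satisfiability procedure. It is enough that the logic is weakly transitive and that each consistent formula has a model whose states can be told apart by polynomially many small formulas (Theorem \ref{thm:transfer}). This covers \lo{GL}, \lo{Grz}, \lo{S4.2}, all extensions of \lo{K5} and of \lo{S4.3}, and continuum many other logics. For the four \cl{PSPACE} logics of \cite{Ach}, a single provability test of linear size can replace the oracle procedure given there (Theorem \ref{thm:linear}).

Our main result, Theorem \ref{thm:main}, refutes the general statement. Every co-r.e.\ set reduces in polynomial time to the completeness problem of a finitely axiomatizable, Kripke complete extension of \lo{K4} whose provability problem is \cl{coNP}-complete. If the set is decidable, then the logic can be chosen to have the finite model property. Both parts are optimal, by Proposition \ref{prp:ceiling}. We know of no earlier example of a normal modal logic for which completeness is harder than provability.

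Several of our tools come from earlier work. The general lower bound is the reduction of \cite{Ach}, and our tests for completeness are related to the test that the procedure of \cite{Ach} applies to a parent and a child state. Diagram formulas go back to Jankov and Fine \cite{Fine}. Encoding a pair of numbers by a state that sees initial segments of two chains, and marking the parts of a frame by variable-free formulas, are standard in undecidability proofs above \lo{K4}, notably those of Chagrov \cite[Chapters 16--17]{CZ}. The closest result in spirit is Chagrov's decidable logic with an undecidable admissibility problem \cite{Cha}. Our treatment of chains and clusters resembles that of linear logics in \cite{ZA,LW}. The new difficulty is to make finitely many axioms enforce a long computation whose outcome no short provability query can reveal.

\paragraph*{Overview}
Section \ref{sec:back} fixes notation and recalls the results we use. Section \ref{sec:sep} characterizes completeness by three kinds of test formulas. Section \ref{sec:complexity} states the complexity results, which Table \ref{tab} collects. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:var} discusses the hypotheses and what remains open.

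\section{Background}\label{sec:back}

The standard facts in this section can be found in \cite{BRV,CZ}.

\subsection{Modal Logic}

Formulas are built from variables and $\top$ by $\neg$, $\wedge$, and $\D$. The other connectives and $\Box$ are abbreviations. We write $P(\varphi)$ for the set of variables of $\varphi$, $L(P)$ for the set of formulas over $P$, $sub(\varphi)$ for the set of subformulas, and $md(\varphi)$ for the modal depth. As in \cite{Ach}, the size of $\varphi$ is $|\varphi|=|sub(\varphi)|$.\footnote{Writing formulas as strings does not change the complexity classes below. In a provability query, one can abbreviate each subformula by a fresh variable and assume the definitions up to depth $md(\varphi)$.} Let $\Box^{\le 0}\theta=\theta$ and $\Box^{\le m+1}\theta=\theta\wedge\Box\Box^{\le m}\theta$, and let $\D^{\le m}$ be the dual operator.

A \emph{logic} is a consistent normal modal logic. A \emph{model for $l$} is a Kripke model whose frame validates $l$. We say that $x$ \emph{sees} $y$ when $xRy$. A logic is \emph{Kripke complete} if each consistent formula is satisfied in a model for it. It has the \emph{finite} (\emph{polynomial}) \emph{model property} if that model can be chosen finite (of polynomial size). It is \emph{$m$-transitive} if it proves $\Box^{\le m}p\to\Box^{m+1}p$, and \emph{weakly transitive} if this holds for some $m$. Extensions of \lo{K4} are $1$-transitive, and extensions of \lo{K5} are $2$-transitive. The logics \lo{GL} and \lo{Grz} are those of the finite strict partial orders and the finite partial orders, respectively.

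The canonical model of $l$ satisfies every consistent formula somewhere and every theorem everywhere. Any two of its states disagree on some formula, and it is transitive when $l$ extends \lo{K4}.

\begin{definition}[\cite{Ach}]
A formula $\varphi$ is \emph{complete} for $l$ if it decides every $\psi\in L(P(\varphi))$, that is, if $\vdash_l\varphi\to\psi$ or $\vdash_l\varphi\to\neg\psi$ for each such $\psi$.
\end{definition}

\subsection{Bisimulation}

A \emph{bisimulation modulo $P$} is a relation between two models such that related states agree on $P$, and each successor of either state is related to a successor of the other. Related states agree on $L(P)$. A \emph{p-morphism} is a map between frames whose graph is a bisimulation modulo $\emptyset$. Validity passes to p-morphic images and to generated subframes.

\subsection{The Complexity of Provability}

\begin{theorem}\label{thm:known}
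Provability is \cl{PSPACE}-complete for \lo{K}, \lo{K4}, \lo{D4}, \lo{S4}, \lo{GL}, and \lo{Grz} (see \cite{Lad} and \cite[Chapter 18]{CZ}). Every logic that extends \lo{K5} \cite{HR} or \lo{S4.3} (Hemaspaandra, see \cite[Chapter 6]{BRV}) has the polynomial model property and a \cl{coNP}-complete provability problem.
\end{theorem}

We also use Makinson's theorem \cite{Mak}: every logic is valid on a frame with one state. In particular, provability is \cl{coNP}-hard for every logic.

\section{The Completeness Problem and Separated Models}\label{sec:sep}

Fix $l$, $\varphi$, $P=P(\varphi)$, and a finite set $\Sigma$ with $P\subseteq\Sigma\subseteq L(P)$. The \emph{type} of a state is the set of formulas of $\Sigma$ that it satisfies. For $s\subseteq\Sigma$, let
\[th(s)=\bigwedge_{\sigma\in s}\sigma\wedge\bigwedge_{\sigma\in\Sigma\setminus s}\neg\sigma .\]
We say that $\Sigma$ \emph{separates} a model if distinct states have distinct types, and then we identify each state with its type.

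We call $\varphi$ \emph{$m$-bounded} if $\vdash_l\varphi\wedge\Box^{\le m}\theta\to\Box^k\theta$ for all $\theta$ and $k$. An $m$-transitive logic proves $\Box^{\le m}\theta\to\Box\Box^{\le m}\theta$, so all its formulas are $m$-bounded.

Let $\M=(W,R,V)$ be separated by $\Sigma$. The \emph{diagram} of $(\M,a)$ is
\[\chi_{\M,a}=th(a)\wedge\bigwedge_{s\in W,\ t\subseteq\Sigma}\Box^{\le m}\bigl(th(s)\to\delta_{s,t}\bigr),\]
where $\delta_{s,t}$ is $\D th(t)$ if $t\in W$ and $sRt$, and is $\neg\D th(t)$ otherwise. It is true at $(\M,a)$.

\begin{lemma}\label{lem:diagram}
If $\varphi$ is $m$-bounded and $\vdash_l\varphi\to\chi_{\M,a}$, then $\varphi$ is complete for $l$.
\end{lemma}
\begin{proof}
Let $u$ be a state of the canonical model that satisfies $\varphi$. All the implications $th(s)\to\delta_{s,t}$ hold at every state reachable from $u$. Relate each such state to its type, whenever that type is in $W$. The implications say that this relation is a bisimulation modulo $P$, and it relates $u$ to $a$. Hence all canonical states that satisfy $\varphi$ agree with $(\M,a)$ on $L(P)$.
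\end{proof}

The \emph{tests} for $\Sigma$ and $m$ are the following formulas, where $s,t\subseteq\Sigma$:
\[th(s),\qquad \D^{\le m}\bigl(th(s)\wedge\D th(t)\bigr),\qquad \D^{\le m}\bigl(th(s)\wedge\neg\D th(t)\bigr).\]

\begin{proposition}\label{prp:tests}
Let $\varphi$ be $m$-bounded and satisfied in a model for $l$ that $\Sigma$ separates. Then $\varphi$ is complete if and only if it decides all tests.
\end{proposition}
\begin{proof}
A complete formula decides all tests. Conversely, let $(\M,a)$ be the given model of $\varphi$. Each conjunct of $\chi_{\M,a}$ is equivalent to a test or to the negation of one, so $\varphi$ decides it. The conjunct is true at $(\M,a)$, so by soundness $\varphi$ implies it. Now apply Lemma \ref{lem:diagram}.
\end{proof}

\begin{definition}
A logic $l$ has the \emph{separation property} if there is a polynomial $q$ such that every consistent $\varphi$ is satisfied in a model for $l$ that is separated by a subformula-closed set $\Sigma\subseteq L(P(\varphi))$ with at most $q(|\varphi|)$ elements.
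\end{definition}

We do not require that $\Sigma$ can be computed from $\varphi$.

\begin{lemma}\label{lem:examples}
The following logics have the separation property, with $\Sigma=sub(\varphi)$ in the first two cases:
\begin{enumerate}
\item every logic for which each consistent $\varphi$ has a model with a filtration through $sub(\varphi)$ that is a model for the logic;
\item \lo{GL} and \lo{Grz};
\item every logic with the polynomial model property.
\end{enumerate}
\end{lemma}

The first case includes \lo{K}, \lo{K4}, \lo{D4}, \lo{S4}, and \lo{S4.2} \cite{CZ}, and the continuum many \lo{K4}-stable logics of \cite{BBI}.

\begin{proof}
(1) The states of a filtration are types, and each of them satisfies its own type.

(2) Take a model of $\varphi$ on a finite (strict) partial order with as few states as possible. Suppose that $x\ne y$ have the same type. We may assume that $y$ does not see $x$. Delete $x$, and let every remaining state that saw $x$ also see $y$ and the successors of $y$. As $y$ did not see $x$, the result is a (strict) partial order. The state $y$ replaces $x$ as a witness. Furthermore, if $\D\sigma\in\Sigma$ and a new successor of $z$ satisfies $\sigma$, then $y$, and hence $x$, satisfied $\sigma\vee\D\sigma$, so $z$ already satisfied $\D\sigma$. By induction on formulas, all types are preserved. This contradicts minimality.

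(3) Take a model with $k$ states and start from $\Sigma=P$. As long as two states of the same type disagree on some $\D th(t)$, add that formula to $\Sigma$. This happens fewer than $k$ times, and each step creates $O(k+|P|)$ subformulas. At the end, having the same type is a bisimulation modulo $P$. The quotient is separated by $\Sigma$, and its frame is a p-morphic image of the original one. Finally, close $\Sigma$ under subformulas.
\end{proof}

\section{The Complexity of Completeness}\label{sec:complexity}

Reductions are polynomial-time many-one reductions.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|}
\hline
Logics & Completeness problem\\
\hline
\lo{K}, \lo{K4}, \lo{D4}, \lo{S4}, \lo{GL}, \lo{Grz} & \cl{PSPACE}-complete\\
all extensions of \lo{K5} or \lo{S4.3} & \cl{coNP}-complete\\
weakly transitive, separation property & same complexity as provability\\
weakly transitive, decidable, finite model property & decidable, can be arbitrarily hard\\
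decidable & co-r.e., can be co-r.e.-complete\\
\hline
\end{tabular}
\caption{Our results. The worst cases in the last two rows occur for finitely axiomatizable extensions of \lo{K4} with \cl{coNP}-complete provability.}
\label{tab}
\end{table}

\subsection{A Lower Bound}

The reduction of \cite{Ach} applies to all weakly transitive logics.

\begin{proposition}\label{prp:lower}
If $l$ is weakly transitive or $l=\lo{K}$, then provability reduces to completeness, with a linear increase in size.
\end{proposition}
\begin{proof}
Let $P=P(\varphi)$. Let $\M$ be a one-state model for $l$ that satisfies $\bigwedge P$, irreflexive if possible. If $\M$ is irreflexive, let $\chi=\bigwedge P\wedge\Box\bot$. Otherwise $l$ is $m$-transitive for some $m$, and we let $\chi=\Box^{\le m}(\bigwedge P\wedge\D\top)$. Every canonical state that satisfies $\chi$ is bisimilar to $\M$ modulo $P$, so $\chi$ is complete.

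If $\varphi$ is false in $\M$, then it is not provable, and we output the incomplete formula $p\vee\neg p$. Otherwise $\vdash_l\chi\to\varphi$, and we output $\varphi\to\chi$. If $\varphi$ is provable, then the output is equivalent to $\chi$, so it is complete. If the output is complete, then it implies $\chi$, because both hold in $\M$. Thus $\neg\varphi$ implies $\chi$, which implies $\varphi$, and $\varphi$ is provable.
\end{proof}

\subsection{Upper Bounds}

\begin{theorem}\label{thm:transfer}
Let $l$ be a weakly transitive logic with the separation property. Then every incomplete $\varphi$ fails to decide a formula of $L(P(\varphi))$ of size polynomial in $|\varphi|$.

Consequently, let $C$ be one of \cl{coNP}, \cl{PSPACE}, \cl{EXP}, \cl{coNEXP}, and \cl{EXPSPACE}. Completeness for $l$ is in $C$ if and only if provability is, and it is $C$-complete if provability is.
\end{theorem}
\begin{proof}
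An incomplete formula is consistent, so by Proposition \ref{prp:tests} it fails to decide a test, and the tests have polynomial size. Hence $\varphi$ is complete exactly when, for all $\psi\in L(P(\varphi))$ up to that size, $\vdash_l\varphi\to\psi$ or $\vdash_l\varphi\to\neg\psi$. Each listed class is closed under reductions, unions, and universal quantification over strings of polynomial length. The rest follows from Proposition \ref{prp:lower}.
\end{proof}

For the best-known logics, we can perform all tests at once.

\begin{theorem}\label{thm:linear}
Let $l$ be \lo{K}, \lo{K4}, \lo{D4}, \lo{S4}, \lo{GL}, or \lo{Grz}. From $\varphi$ one can compute in polynomial time a formula $\varphi^*$ of size $O(|\varphi|)$ such that $\varphi$ is complete for $l$ if and only if $\vdash_l\varphi^*$.
\end{theorem}
\begin{proof}
Let $\Sigma=sub(\varphi)$. Let $m=md(\varphi)$ for \lo{K}, and $m=1$ otherwise. Take fresh variables $s_\sigma,t_\sigma$ for $\sigma\in\Sigma$, and put $S=\bigwedge_\sigma(\sigma\leftrightarrow s_\sigma)$ and $T=\bigwedge_\sigma(\sigma\leftrightarrow t_\sigma)$. Let $\Theta$ consist of
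\[S,\qquad \D^{\le m}(S\wedge\D T),\qquad \D^{\le m}(S\wedge\neg\D T),\]
and, for \lo{K} only, of $\D^{m+1}\top$. An \emph{instance} of $\theta\in\Theta$ results from replacing each fresh variable by $\top$ or $\bot$. Every test is equivalent to an instance.

In \lo{K}, a consistent $\varphi$ has a tree model of depth at most $m$. So if it decides $\D^{m+1}\top$, then it implies $\Box^{m+1}\bot$ and is $m$-bounded. By Lemma \ref{lem:examples} and Proposition \ref{prp:tests}, in all six logics $\varphi$ is complete exactly when it decides all instances. With $v$ ranging over the fresh variables, let
\[\varphi^*=\Bigl(\Box^{\le m+1}\bigwedge_v\bigl((v\to\Box v)\wedge(\neg v\to\Box\neg v)\bigr)\Bigr)\to\bigwedge_{\theta\in\Theta}\neg\bigl(\D(\varphi\wedge\theta)\wedge\D(\varphi\wedge\neg\theta)\bigr).\]

If $\varphi^*$ fails at a state of a model for $l$, then the fresh variables are constant up to distance $m+2$ from that state. Their values give an instance that $\varphi$ does not decide. Conversely, suppose that $\varphi$ has two finite models that disagree on an instance. Take their disjoint union and add a root that sees all their states. Make the root reflexive for \lo{S4} and \lo{Grz}. Give the fresh variables everywhere the values that define the instance. This is a model for $l$, and $\varphi^*$ fails at its root.
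\end{proof}

Together with Theorem \ref{thm:known} and Lemma \ref{lem:examples}, we obtain the following, which includes the \cl{PSPACE} and \cl{coNP} results of \cite{Ach}.

\begin{corollary}
Completeness is \cl{PSPACE}-complete for \lo{K}, \lo{K4}, \lo{D4}, \lo{S4}, \lo{GL}, and \lo{Grz}. It is \cl{coNP}-complete for every logic that extends \lo{K5} or \lo{S4.3}.
\end{corollary}

Without the separation property, we have only the following bounds.

\begin{proposition}\label{prp:ceiling}
If $l$ is decidable, then its completeness problem is co-r.e. If $l$ is also weakly transitive and has the finite model property, then the problem is decidable.
\end{proposition}
\begin{proof}
We can search for a formula that $\varphi$ does not decide, which gives the first claim. Under the additional hypotheses, the proof of Lemma \ref{lem:examples}(3) gives every consistent $\varphi$ a finite separated model for $l$. If $\varphi$ is complete, then it implies the diagram of that model. By Lemma \ref{lem:diagram}, $\varphi$ is therefore complete exactly when it implies some diagram, and this condition is r.e.
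\end{proof}

\subsection{The Largest Possible Gap}

Our main theorem shows that neither bound of Proposition \ref{prp:ceiling} can be improved, even when provability is as easy as it can be.

\begin{theorem}\label{thm:main}
For every co-r.e.\ set $X\subseteq\{0,1\}^*$, there is a finitely axiomatizable, Kripke complete logic $l_X$ that extends \lo{K4}, such that:
\begin{enumerate}
\item provability for $l_X$ is \cl{coNP}-complete;
\item $X$ reduces to the completeness problem for $l_X$;
\item if $X$ is decidable, then $l_X$ has the finite model property.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proof}, and its idea is as follows. A frame for $l_X$ encodes a tiled board, and the axioms force the initial square of the board to record a computation. A rejecting computation can be recorded in two ways, and any other in only one. The rest of the board may contain fragments of other computations. Bisimulation erases these fragments, so they do not affect completeness. On the other hand, a short formula that asks for a pattern far from the origin can be satisfied by such a fragment. Thus its consistency depends on only the first few steps of the real computation.

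\begin{corollary}
Some finitely axiomatizable extension of \lo{K4} has \cl{coNP}-complete provability and an undecidable completeness problem. For every computable $f$, some finitely axiomatizable extension of \lo{K4} with the finite model property has \cl{coNP}-complete provability and a completeness problem that cannot be solved in time $f(n)$.
\end{corollary}
\begin{proof}
Take for $X$ the complement of the halting problem, or a sufficiently hard decidable set from the time hierarchy theorem.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a deterministic Turing machine $\TM$ that rejects exactly the words outside $X$. If $X$ is decidable, choose $\TM$ so that it always halts. Its tape is infinite in both directions, and it starts on cell $0$ with the input $w$ in cells $1,\dots,|w|$. Let $t(w)\le\infty$ be its running time. We may assume that $t(w)>|w|$ and that $\TM$ halts only on cell $0$.

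We write configurations over a finite alphabet $\Delta$, attaching the state to the scanned symbol. A symbol is \emph{halting} or \emph{rejecting} if it carries such a state. Let $\#$ be the blank, and let $\rhd$ be the symbol of cell $0$ at time $0$. For finite $j\le t(w)$, let $D_w(i,j)$ be the symbol of cell $i-j$ at time $j$. Then $D_w(i,j)=\#$ for $i<0$, and for a fixed function $F:\Delta^3\to\Delta$,
\[D_w(i,j+1)=F\bigl(D_w(i-2,j),D_w(i-1,j),D_w(i,j)\bigr).\]
The symbol $D_w(i,j)$ is halting exactly when $i=j=t(w)$.

\subsection{Boards}

A \emph{tile} has a parity bit and is either \emph{dead} or \emph{live}. A dead tile has no other data. A live tile has a symbol from $\Delta$, a bit that says whether it is \emph{diagonal}, and a \emph{choice bit}, which must be $0$ unless the symbol is rejecting. Let $\Gamma$ be the finite set of tiles.

A \emph{line} is a linear order of \emph{positions}, each of which is \emph{thin} or \emph{thick}. It consists of a nonempty sequence of thin positions, of finite length or length $\omega$, followed by a nonempty finite sequence that begins and ends with a thick position. A \emph{block} is a maximal interval of thin positions. The first block and its positions are called \emph{initial}, and we number these positions $0,1,\dots$. For a thin position $x$, we write $x+1$ for the next position if that is thin. Otherwise $x+1$ is undefined and $x$ is \emph{final}.

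A \emph{board} consists of a line of \emph{columns}, a line of \emph{rows}, and a tile $\tau(x,y)$ for each thin column $x$ and thin row $y$. It is \emph{legal} if it obeys the following rules wherever the positions they mention are defined.
\begin{description}
\item[R1.] $\tau(x,y)$ differs in parity from $\tau(x+1,y)$ and from $\tau(x,y+1)$.
\item[R2.] All tiles in column $0$ and in row $0$ are live. If $\tau(x+1,y)$ or $\tau(x,y+1)$ is live, then so is $\tau(x,y)$. If both are live, then so is $\tau(x+1,y+1)$.
\item[R3.] $\tau(0,0)$ has symbol $\rhd$, and the other tiles of row $0$ have symbols in $\{0,1,\#\}$. If $\tau(x,0)$ has symbol $\#$, then so does $\tau(x+1,0)$.
\item[R4.] If $\tau(x,y+1)$ is live, then its symbol is the value of $F$ on the symbols at $(x-2,y)$, $(x-1,y)$, and $(x,y)$. Here the two missing columns before column $0$ count as defined and blank.
\item[R5.] $\tau(0,0)$ is diagonal, and no other tile in row $0$ or column $0$ is. A live tile $\tau(x+1,y+1)$ is diagonal if and only if $\tau(x,y)$ is.
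\item[R6.] If $\tau(x,y)$ is diagonal, then the following are equivalent: $x$ is final; $y$ is final; the symbol of $\tau(x,y)$ is halting.
\end{description}

\begin{lemma}\label{lem:square}
Let a board obey R1--R5, and let $Q$ be the product of its initial blocks. All tiles of $Q$ are live, and the diagonal ones are those at the pairs $(i,i)$. Suppose that row $0$ of $Q$ reads $\rhd w$, followed by zero or more blanks. Then each $(i,j)\in Q$ with $j\le t(w)$ has symbol $D_w(i,j)$. If the board is also legal, then $Q$ is a square of side $t(w)+1$, or of side $\omega$ when $t(w)=\infty$.
\end{lemma}
\begin{proof}
The claims about the tiles follow by induction from R2, R5, and R4. By R6, both initial blocks continue exactly until a halting symbol appears on the diagonal.
\end{proof}

\subsection{The Frames and the Logic}

Identify the disjoint union $I=\{A,B\}\cup\Gamma$ with an initial segment of the natural numbers. For a board $\Bd$ and $c\ge1$, the frame $\Fr(\Bd,c)$ has the following states. Its relation is the transitive closure of the one described.
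\begin{itemize}
\item \emph{Top states} $o$, $d_i$, and $e_i$, for $i\in I$. The state $o$ sees itself, $d_i$ sees $d_j$ for $j<i$, and $e_i$ sees $o$ and $d_i$.
\item One \emph{$A$-state} at each thin column, and $c$ at each thick column. An $A$-state at $x$ sees $e_A$ and the $A$-states at earlier columns. If $x$ is thick, it also sees all $A$-states at $x$.
\item \emph{$B$-states}, defined in the same way from the rows and $e_B$.
\item For each column $x$, row $y$, and $\gamma\in\Gamma$, there are $c$ \emph{cells} of colour $\gamma$ at $(x,y)$, except that there are none if $x$ and $y$ are thin and $\tau(x,y)=\gamma$. Such a cell sees $e_\gamma$, the $A$-states at columns $\le x$, and the $B$-states at rows $\le y$.
\item A \emph{root}, which sees all other states.
\end{itemize}
Thus a tile is represented by the one colour that is \emph{missing} at its coordinates.

The \emph{sorts} are the following variable-free formulas. The top sorts are
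\[\mathsf{o}=\D\top\wedge\Box\D\top,\qquad \mathsf{d}_i=\D^i\top\wedge\Box^{i+1}\bot,\qquad \mathsf{e}_i=\D\mathsf{o}\wedge\D\mathsf{d}_i\wedge\Box\Bigl(\mathsf{o}\vee\bigvee_{j\le i}\mathsf{d}_j\Bigr).\]
For $J\subseteq I$, let $[J]=\bigwedge_{i\in J}\D\mathsf{e}_i\wedge\bigwedge_{i\in I\setminus J}\neg\D\mathsf{e}_i$. The other sorts are
\[\mathsf{A}=[\{A\}],\qquad \mathsf{B}=[\{B\}],\qquad \mathsf{C}_\gamma=[\{A,B,\gamma\}],\qquad \Root=[I].\]
In $\Fr(\Bd,c)$, each sort holds at exactly the corresponding states. Let $\D_A\alpha=\D(\mathsf{A}\wedge\alpha)$ and $\D_B\alpha=\D(\mathsf{B}\wedge\alpha)$. For $Z\in\{A,B\}$, define
\begin{align*}
\nm_Z(\alpha)&=\D_Z(\alpha\wedge\neg\D_Z\alpha),\\
\first_Z(\alpha)&=\D_Z(\alpha\wedge\neg\D_Z\top),\\
\final_Z(\alpha)&=\neg\nm_Z(\D_Z\alpha),\\
\cell_\gamma(\alpha,\alpha';\beta,\beta')&=\D(\mathsf{C}_\gamma\wedge\D_A\alpha\wedge\neg\D_A\alpha'\wedge\D_B\beta\wedge\neg\D_B\beta'),\\
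\tile_\gamma(\alpha,\beta)&=\neg\cell_\gamma(\alpha,\D_A\alpha;\beta,\D_B\beta).
\end{align*}

Consider these formulas at the root of a model on $\Fr(\Bd,c)$. The formula $\nm_A(\alpha)$ says that some $A$-state satisfies $\alpha$ and that the earliest column $x$ with such a state is thin. We then say that $\alpha$ names $x$. In that case, the $A$-states that satisfy $\D_A\alpha$ are those after $x$, so $\D_A\alpha$ names $x+1$ if this is defined, and names nothing otherwise. Hence $\first_A(\alpha)$ says that $x=0$, and $\final_A(\alpha)$ says that $x$ is final. The same holds for rows. If $\alpha$ and $\beta$ name $x$ and $y$, then $\tile_\gamma(\alpha,\beta)$ says that $\tau(x,y)=\gamma$.

The logic $l_X$ is \lo{K4} with the following finitely many axioms, where $Z\in\{A,B\}$ and $\gamma\in\Gamma$.
\begin{description}
\item[A1.] The disjunction of all sorts, and those formulas $\mathsf{s}\to\neg\mathsf{s}'$, $\mathsf{s}\to\D\mathsf{s}'$, and $\mathsf{s}\to\neg\D\mathsf{s}'$, for sorts $\mathsf{s},\mathsf{s}'$, that are valid in all frames $\Fr(\Bd,c)$.
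\item[A2.] $\D^{\le1}(\mathsf{s}\wedge p)\to\Box^{\le1}(\mathsf{s}\to p)$, for each top sort $\mathsf{s}$.
\item[A3.] $\D_Zp\wedge\D_Zq\to\D_Z(p\wedge q)\vee\D_Z(p\wedge\D_Zq)\vee\D_Z(q\wedge\D_Zp)$.
\item[A4.] $\D_Z\top\to\D_Z\neg\D_Z\top$ \ and \ $\Root\wedge\D_Zp\to\D_Z\D_Zp$.
\item[A5.] The two formulas
\begin{align*}
&\Root\wedge\D_A(\D_Ap\wedge\neg p'\wedge\neg\D_Ap')\wedge\D_B(q\wedge\neg q'\wedge\neg\D_Bq')\to\cell_\gamma(p,p';q,q'),\\
&\Root\wedge\D_A(p\wedge\neg p'\wedge\neg\D_Ap')\wedge\D_B(\D_Bq\wedge\neg q'\wedge\neg\D_Bq')\to\cell_\gamma(p,p';q,q').
\end{align*}
\item[A6.] $\Root\wedge\nm_A(p)\wedge\nm_B(q)$ implies that exactly one of the formulas $\tile_\gamma(p,q)$ holds.
\item[A7.] The rules R1--R6, expressed as follows. A violation of a rule is a pattern on $k\le3$ consecutive thin columns and $k'\le2$ consecutive thin rows. The pattern specifies the tiles $\gamma_{ij}$, and which of its columns and rows are first in their line or final. For each of these finitely many patterns, with $p_i=\D_A^ip$ and $q_j=\D_B^jq$, we take the axiom
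\[\neg\Bigl(\Root\wedge\eta\wedge\bigwedge_{i<k,\ j<k'}\bigl(\nm_A(p_i)\wedge\nm_B(q_j)\wedge\tile_{\gamma_{ij}}(p_i,q_j)\bigr)\Bigr).\]
Here $\eta$ is the conjunction of the formulas $\first_A(p_i)$, $\final_A(p_i)$, $\first_B(q_j)$, and $\final_B(q_j)$, each negated or not as the pattern specifies.
\end{description}
Notice that A1 settles whether a state of sort $\mathsf{s}$ sees one of sort $\mathsf{s}'$, except when both sorts are $\mathsf{A}$ or both are $\mathsf{B}$.

\begin{lemma}\label{lem:sound}
If $\Bd$ is legal, then $\Fr(\Bd,c)$ validates $l_X$. For every board $\Bd$, the frame $\Fr(\Bd,c)$ without its root validates $l_X$.
\end{lemma}
\begin{proof}
Axioms A1--A4 are valid for every board. For A4, recall that a line begins with a thin position and ends with a thick one. Axioms A5--A7 hold vacuously away from the root, which proves the second claim. For a legal board, A6 and A7 hold at the root by the meaning of their subformulas.

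Consider the first formula of A5; the second is symmetric. Its antecedent gives an $A$-state $z$ that satisfies $\neg p'\wedge\neg\D_Ap'$ and sees an $A$-state that satisfies $p$, say at column $x$. It also gives a $B$-state, at some row $y$, that satisfies $q\wedge\neg q'\wedge\neg\D_Bq'$. If $x$ is thick, take a cell of colour $\gamma$ at $(x,y)$. If $x$ is thin, then the next column $x'$ is no later than the column of $z$. By R1, colour $\gamma$ cannot be missing at both $(x,y)$ and $(x',y)$, so take a cell at one of these. In each case the cell witnesses the consequent.
\end{proof}

\subsection{Certificates of Consistency}

Fix a formula $\psi$. Let $\Sigma=sub(\psi)\cup\{\top\}$ and $c=|\Sigma|$. We will use the following observation twice. Let $h$ map the states of a frame to the states of a model, and give each state $v$ the valuation of $h(v)$. Suppose that for all $v$ and all $\sigma\in\Sigma$,
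\begin{equation}\label{eq:copy}
h(v)\models\D\sigma\quad\text{if and only if}\quad h(v')\models\sigma\text{ for some successor $v'$ of $v$.}
\end{equation}
Then, by induction on formulas, $v$ and $h(v)$ have the same type.

In a model on $\Fr(\Bd,c)$, a thick column is \emph{idle} if every $\sigma\in\Sigma$ that holds at one of its $A$-states also holds at an $A$-state of an earlier column. Idle rows are defined in the same way.

\begin{lemma}\label{lem:insert}
Take a model on $\Fr(\Bd,c)$. Let the board $\Bd'$ result from $\Bd$ by inserting sequences of thin positions immediately before idle positions, with arbitrary tiles on the new pairs. Then there is a model on $\Fr(\Bd',c)$ in which all old states keep their types. In particular, idle positions remain idle.
\end{lemma}
\begin{proof}
Let $\pi$ fix the old positions and send each new one to the idle position before which it was inserted. Let $h$ fix the old states. Let it send a new $A$- or $B$-state at $x$ to one at $\pi(x)$, and a new cell at $(x,y)$ to a cell of the same colour at $(\pi(x),\pi(y))$. Such a cell exists, because one of these two positions is thick.

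The map $h$ sends successors of $v$ to successors of $h(v)$. Conversely, each successor of $h(v)$ is a successor of $v$, except possibly the $A$- or $B$-states at $\pi(x)$, where $x$ is a new coordinate of $v$. By idleness, any formula of $\Sigma$ that holds at one of these also holds at an earlier old state, which $v$ sees. This proves \eqref{eq:copy}.
\end{proof}

A finite board is \emph{unfinished} if, for some $s$:
\begin{itemize}
\item both initial blocks have length $s+1$;
\item R1--R5 hold, and R6 holds everywhere except at $(s,s)$, whose symbol is not halting;
\item $\tau(s,y)$ and $\tau(x,s)$ are dead for all thin, non-initial $x$ and $y$.
\end{itemize}

\begin{definition}
A \emph{certificate} for $\psi$ is a model on $\Fr(\Bd,c)$, for a finite board $\Bd$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $\psi$ holds at a state other than the root;
\item[(b)] $\psi$ holds at the root and $\Bd$ is legal;
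\item[(c)] $\psi$ holds at the root, $\Bd$ is unfinished, and the first thick position of each line is idle.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:finish}
If $\psi$ has a certificate, then it is satisfied on one of the frames of Lemma \ref{lem:sound}. If $\TM$ always halts, then that frame can be chosen finite.
\end{lemma}
\begin{proof}
Only case (c) needs an argument. By R3, row $0$ of the initial square reads $\rhd w$, for some word $w$, followed by zero or more blanks. No symbol on the diagonal of this square is halting, so $t(w)>s$ by Lemma \ref{lem:square}.

Extend both initial blocks to length $t(w)+1$, or to length $\omega$ if $t(w)=\infty$. At a new pair $(i,j)$ of the initial square, put a live tile with symbol $D_w(i,j)$ and choice bit $0$, which is diagonal exactly when $i=j$. Make all other new tiles dead. In each product of two blocks, continue the alternating pattern of parities.

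The new initial square obeys all the rules. Outside it, we have only added dead columns after a dead column and dead rows after a dead row, so R1--R5 still hold. The only old positions that cease to be final are column $s$ and row $s$, and their only diagonal tile is at $(s,s)$. Hence R6 holds as well, and the board is legal. By Lemma \ref{lem:insert}, $\psi$ is satisfied at its root.
\end{proof}

\begin{lemma}\label{lem:cert}
If $\psi$ is consistent in $l_X$, then it has a certificate whose lines have $O(c^2)$ positions.
\end{lemma}
\begin{proof}
Let $u$ be a state of the canonical model that satisfies $\psi$, and let $U$ be the submodel that $u$ generates. It is transitive. By A1, each state has exactly one sort, and by A2, each top sort holds at no more than one state. By A3 and the usual argument for linearity axioms, of any two distinct $A$-states of $U$, one sees the other. Everything we say about $A$-states and columns also applies to $B$-states and rows.

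\paragraph{We first divide the $A$-states into a few classes.}
For an $A$-state $z$, let
\[E(z)=\{\sigma\in\Sigma\mid z\models\D_A\sigma\},\qquad E^+(z)=E(z)\cup\{\sigma\in\Sigma\mid z\models\sigma\}.\]
If $z$ sees the $A$-state $z'$, then $E(z')\subseteq E^+(z')\subseteq E(z)\subseteq E^+(z)$. So the pairs $(E(z),E^+(z))$ form a chain under inclusion. They divide the $A$-states into classes $K_1,\dots,K_r$, with $r\le 2c+1$, such that each state sees all states of earlier classes and none of later classes. Each $K_i$ is defined by a formula $\kappa_i$.

Call a class \emph{thick} if one of its states sees one of its states, and \emph{thin} otherwise. A thin class consists of one irreflexive state, with which we identify it. The class $K_1$ is thin, by A4 and because $\top\in\Sigma$. If $u\models\Root$, then A4 applied to $\kappa_r$ shows that $K_r$ is thick.

Let $S_i$ be the set of formulas of $\Sigma$ that hold somewhere in $K_1\cup\dots\cup K_i$. The inclusions above give, for $z\in K_i$,
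\begin{equation}\label{eq:classes}
E^+(z)=S_i,\qquad E(z)=\begin{cases}S_{i-1}&\text{if $K_i$ is thin,}\\ S_i&\text{if $K_i$ is thick.}\end{cases}
\end{equation}
We assume that $u\models\Root$, and treat the other case at the end. By A1, $u$ is the only state of that sort in $U$.

\paragraph{Next, we read tiles from $U$.}
An $A$-state $z$ is \emph{named} by $\alpha$ if $z\models\alpha\wedge\neg\D_A\alpha$. Every other $A$-state that satisfies $\alpha$ then sees $z$. Thus $\alpha$ names no other $A$-state, and a state of $U$ satisfies $\D_A\alpha$ exactly when it sees $z$.

Let $z+1$ be the state named by $\D_A\alpha$, if there is one; otherwise call $z$ \emph{final}. So $z+1$ is the $A$-state that sees $z$ and sees no $A$-state that sees $z$. Call $z$ \emph{first} if it sees no $A$-state. For an $A$-state $z$ named by $\alpha$ and a $B$-state $z'$ named by $\beta$, let $\tau_U(z,z')$ be the unique $\gamma$ with $u\models\tile_\gamma(\alpha,\beta)$, which exists by A6. None of these notions depends on the chosen names. By the substitution instances of A7, the named states and $\tau_U$ obey R1--R6, with the first states in the role of column $0$ and row $0$.

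A thin class $K_i=\{z\}$ is named by $\kappa_i$. If $K_{i+1}$ is thin, then its state is $z+1$. If $K_{i+1}$ is thick and $z+1$ exists, then $z+1\in K_{i+1}$, since otherwise $z+1$ would see a state that sees $z$. In that case,
\begin{equation}\label{eq:idle}
S_{i+1}=E(z+1)=E^+(z)=S_i.
\end{equation}

\paragraph{We now build a small model of $\psi$.}
Let $\Bd_0$ be the board whose columns and rows are the classes, with tiles given by $\tau_U$. A $\mathsf{C}_\gamma$-state of $U$ lies \emph{over} $(K,K')$ if $K$ and $K'$ are the last classes of $A$-states and of $B$-states in which it sees a state.

There is a $\mathsf{C}_\gamma$-state over $(K,K')$ exactly when $\Fr(\Bd_0,c)$ has cells of colour $\gamma$ at $(K,K')$. If both classes are thin, then this is the definition of $\tau_U$. Otherwise, A5 provides the required state: substitute for $p$ and $q$ the formulas that define $K$ and $K'$, and for $p'$ and $q'$ the disjunctions of the formulas that define the later classes.

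Define $h:\Fr(\Bd_0,c)\to U$ as follows. Send the root to $u$, and each top state to the state of the same sort. Send the $A$- or $B$-states at position $K$ into $K$. Send the cells of colour $\gamma$ at $(K,K')$ into the set of $\mathsf{C}_\gamma$-states over $(K,K')$. As $c=|\Sigma|$, we can choose the images so that each $\sigma\in\Sigma$ that holds somewhere in one of these target sets holds at an image in that set.

We check \eqref{eq:copy} separately for successors of each sort. For the root, it holds by the choice of images. For the top successors of any state, it holds by A1 and A2. For the $A$-successors of an $A$-state, it holds by \eqref{eq:classes}. For a cell at $(K_i,K')$, and for any state over $(K_i,K')$, the formulas of $\Sigma$ provided by the $A$-successors are exactly those of $S_i$, again by \eqref{eq:classes}. The $B$-successors are treated in the same way, and A1 excludes all other combinations of sorts. So we have a model on $\Fr(\Bd_0,c)$ whose root satisfies $\psi$.

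\paragraph{It remains to repair the board.}
Rule R6 may fail in $\Bd_0$, because a block may end at a state that is not final in $U$. Let $s\ge1$ be the larger of the lengths of the two initial blocks. Each block of $\Bd_0$ is a sequence $z,z+1,\dots,z+k$ of named states. Prolong it by fresh positions that copy $z+k+1,z+k+2,\dots$. Prolong each initial block until it has length $s+1$, and each other block by $s$ positions, but in both cases stop as soon as the block ends at a state that is final in $U$.

Each thin position now has a named state as its \emph{source}, and an old position is its own source. At $(x,y)$, put the tile that $\tau_U$ assigns to the sources, with one exception. Replace it by the dead tile of the same parity if
\[\text{$x$ is new and $y$ is not initial,\qquad or\qquad $y$ is new and $x$ is not initial.}\]
Call this board $\Bd_1$. Its lines have $O(c^2)$ positions. By \eqref{eq:idle}, we have inserted positions only before idle ones. By Lemma \ref{lem:insert}, $\psi$ holds at the root of a model on $\Fr(\Bd_1,c)$.

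In each product of two blocks, the pairs whose tiles were not replaced form a product of initial segments of these blocks. No tile in row $0$ or column $0$ was replaced. Consecutive positions of a block have consecutive sources, and a position is first in its line exactly when its source is first. Therefore $\Bd_1$ inherits R1--R5 from $\tau_U$.

A position is final exactly when its source is, except possibly for the last position of a block that was prolonged by the full amount. So if R6 fails at a diagonal tile $\tau(x,y)$, then we may assume by symmetry that $x$ is such a position. Then $x$ is new. The tile is live, so $y$ is initial.

Suppose that $x$ is not initial. Since the tile is live, $y$ is old, and so $y<s$. At least $s$ positions precede $x$ in its block. By R5, we can follow the diagonal from $(x,y)$ back to a diagonal tile at $(x-y,0)$. Column $x-y$ is not initial, which contradicts R5.

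Hence $x$ is initial, and $x=y=s$ by Lemma \ref{lem:square}. Thus R6 can fail only at $(s,s)$. If it does, then both initial blocks have length $s+1$ and the symbol there is not halting. Column $s$ and row $s$ are new, so their tiles outside the initial square are dead, and the first thick positions are idle. We therefore have a certificate of kind (b) or (c).

\paragraph{Finally, suppose that $u\not\models\Root$.}
By A1, $U$ has no state of sort $\Root$, and no state of a sort $\mathsf{C}_\gamma$ other than possibly $u$. Form the lines from the classes as before, using one thin position if there are no classes, and append a thick position to each. If $u\models\mathsf{C}_\gamma$, choose all tiles different from $\gamma$; otherwise choose them arbitrarily. The frame of this board has a state $v$ of the same sort as $u$, whose coordinates, if any, are the last classes. Define $h$ as before on the subframe that $v$ generates, with $h(v)=u$ if $v$ is a cell. The same check of \eqref{eq:copy} applies, and some image satisfies $\psi$. Extending the valuation arbitrarily gives a certificate of kind (a).
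\end{proof}

By Lemmata \ref{lem:sound}, \ref{lem:finish}, and \ref{lem:cert}, a formula is consistent exactly when it has a certificate of polynomial size. A certificate can be verified in polynomial time, by model checking and by inspecting the board. So provability is in \cl{coNP}, and hence \cl{coNP}-complete. The same lemmata show that $l_X$ is the logic of the frames of Lemma \ref{lem:sound}, and of the finite ones among them when $\TM$ always halts. This proves Kripke completeness and claims 1 and 3.

\subsection{The Reduction}

For a word $w$, let $\gamma_0,\dots,\gamma_{|w|+1}$ be the live tiles that spell $\rhd w\#$, where $\gamma_i$ has parity $i\bmod2$ and only $\gamma_0$ is diagonal. The variable-free formula
\[\varphi_w=\Root\wedge\bigwedge_{i=0}^{|w|+1}\bigl(\nm_A(\D_A^i\top)\wedge\tile_{\gamma_i}(\D_A^i\top,\top)\bigr)\]
can be computed in polynomial time. Among the frames of Lemma \ref{lem:sound}, it holds exactly at the roots of the legal boards whose row $0$ begins with these tiles. The next lemma proves claim 2, and completes the proof of Theorem \ref{thm:main}.

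\begin{lemma}
The formula $\varphi_w$ is consistent, and it is complete for $l_X$ if and only if $w\in X$.
\end{lemma}
\begin{proof}
By R1, R3, and Lemma \ref{lem:square}, $\varphi_w$ determines the size and the tiles of the initial square $Q$, apart from the choice bit of a rejecting symbol. So there are two possible squares if $\TM$ rejects $w$, and one otherwise. For each of them, let $\Bd_Q$ consist of $Q$, one thick column, and one thick row. This board is legal. Since $t(w)>|w|$, its root satisfies $\varphi_w$.

If $w\notin X$, then the two boards have different tiles at $(t(w),t(w))$. For a suitable $\gamma$, their roots disagree on the variable-free formula $\tile_\gamma(\D_A^{t(w)}\top,\D_B^{t(w)}\top)$. So $\varphi_w$ is incomplete.

If $w\in X$, then there is only one $Q$. Let $\Bd$ be any legal board whose root satisfies $\varphi_w$. Fix its initial positions, and send every other position to the thick position of the corresponding line of $\Bd_Q$. This induces a sort-preserving map $\Fr(\Bd,c)\to\Fr(\Bd_Q,1)$, which preserves the relation.

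This map is a p-morphism. Indeed, a state with a non-initial column as a coordinate sees all initial $A$-states and the $A$-states at the first thick column, and likewise for rows. The root sees a preimage of every other state, since no colour is missing at a thick position. Thus all these roots satisfy the same variable-free formulas as the root of $\Fr(\Bd_Q,1)$. As $l_X$ is the logic of the frames of Lemma \ref{lem:sound}, $\varphi_w$ is complete.
\end{proof}

\section{Variations and Other Considerations}\label{sec:var}

\subsection{Satisfiable Formulas and Formulas with Variables}

The formulas $\varphi_w$ are consistent, so Theorem \ref{thm:main} also holds for the problem of recognizing the formulas that are both satisfiable and complete. It holds, too, for every fixed finite set $P$ of variables. In an extension of \lo{K4}, under the assumption $\Box^{\le1}\bigwedge P$, each formula of $L(P)$ is equivalent to the result of replacing its variables by $\top$. Hence $\varphi_w\wedge\Box^{\le1}\bigwedge P$ is complete if $\varphi_w$ is. The converse follows by substituting $\top$ for the variables.

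\subsection{Logics That Are Not Weakly Transitive}

Theorem \ref{thm:main} shows that the finite model property cannot replace the separation property in Theorem \ref{thm:transfer}. Weak transitivity cannot be dropped either, from that theorem or from Proposition \ref{prp:ceiling}. Here we do not claim finite axiomatizability.

\begin{proposition}
There is a logic with the polynomial model property, \cl{coNP}-complete provability, and an undecidable completeness problem.
\end{proposition}
\begin{proof}
For an infinite binary word $v$, let $G_v$ have the states $0,1,2,\dots$ and a state $z$ with no successors. State $i$ sees $i+1$, and it sees $z$ exactly when $v_i=1$. Fix a machine whose halting problem on unary inputs is undecidable. Let $l$ be the logic of the frames $G_v$ for the following words, where $n,j\ge1$:
\begin{itemize}
\item $11(0^n1)^\omega$ and $1(0^n1)^j0^\omega$;
\item $11(0^n1)^j0^\omega$, if the machine halts on input $n$ after exactly $j$ steps.
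\end{itemize}

Whether a formula of depth $d$ is satisfiable at state $i$ of $G_v$ depends only on the factor $v_i\cdots v_{i+d}$. Each such factor occurs, at a position $O(d^2)$, in one of the listed words with $n,j\le d+1$. These words can be listed in polynomial time. Folding the periodic part, far enough from the factor, gives a p-morphic image of polynomial size in which the formula is still satisfiable. So $l$ has the polynomial model property, and its consistency problem is in \cl{NP}.

A variable-free formula can say that the word read from the current state begins with $110^n1$. This happens only at state $0$ of a frame. It happens for one of the words if the machine does not halt on $n$, and otherwise for two words, which a variable-free formula distinguishes. So the formula is complete exactly when the machine does not halt on $n$.
\end{proof}

\subsection{More Logics}

The construction of $l_X$ relies on the expressive power of variable-free formulas in \lo{K4}. We do not know whether Theorem \ref{thm:main} holds for extensions of \lo{S4} or \lo{GL}, where that power is not available. We have also considered only one modality and no fixed points, so our upper bounds do not subsume those of \cite{AAFI} for richer languages.

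\end{document}
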